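\documentclass{amsart}
\usepackage[body={6in, 8.5in}, a4paper]{geometry}
\usepackage{amssymb, amsmath, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\font\russ=wncyr10
\def\sha{\hbox{\russ\char88}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
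\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\eTNC}{\mathrm{eTNC}}
\newcommand{\BSD}{\mathrm{BSD}}

\begin{document}

\title[Tamagawa numbers over Hilbert class fields]{On the equivariant Tamagawa number conjecture\\ for elliptic curves over Hilbert class fields\\ at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an elliptic curve over $\QQ$ and $K$ an imaginary quadratic field in which the bad primes of $A$ split. Let $F/K$ be an unramified abelian extension, of any degree, over which the $L$-function of $A$ vanishes to the least possible order. We prove that the analytic order of the Tate-Shafarevich group of $A$ over $F$ is an integer multiple of its true order, and that a prime $p$ divides the quotient exactly when the $p$-component of the equivariant Tamagawa number conjecture for $\Gal(F/K)$ fails. Every prime is allowed, including $2$, Eisenstein primes and primes of additive reduction. If $[F:K]$ is odd, the whole conjecture for the generalised dihedral group $\Gal(F/\QQ)$ is shown to be equivalent to the classical Birch and Swinnerton-Dyer formulas over $\QQ$ and $F$. If $p$ is odd and $F$ is the Hilbert $p$-class field, its $p$-component is equivalent to the $p$-part of the classical formula for two curves over $\QQ$ of analytic rank at most one. We also treat ring class fields, and Shimura curves over totally real fields.
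\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an elliptic curve over a number field $k$, and $F/k$ a finite Galois extension with group $G$. The equivariant Tamagawa number conjecture \cite[Conjecture 4]{BF} for $\bigl(h^1(A_{/F})(1),\ZZ[G]\bigr)$ implies the Birch and Swinnerton-Dyer formula for $A$ over every intermediate field. At primes $p$ dividing $|G|$ it also predicts congruences between the leading terms of the twisted $L$-functions of $A$. We write $\eTNC_p(F/k)$ for its $p$-component.

Burns, Macias Castillo and Wuthrich \cite[Theorem 1.1]{BMW} were the first to verify these congruences in positive rank for a non-abelian group. They take $k=\QQ$ and $F$ the Hilbert $p$-class field of an imaginary quadratic field $K$ in which the bad primes of $A$ split. Their prime $p$ is odd, unramified in $K$ and of good reduction. It divides neither the Tamagawa numbers nor the number of points of $A$ modulo any ramified prime, and the Galois representation on $A[p]$ is surjective. Most importantly, the Heegner point is not divisible by $p$. In that situation the Mordell-Weil group is projective at $p$ and the Tate-Shafarevich group has no $p$-torsion.

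Our aim is to remove all of these conditions on $p$, and to pass from the Hilbert $p$-class field to the full Hilbert class field. For a number field $L$ over which $\sha(A_L)$ is finite we set
\[ \cB(A_{/L}):=\frac{|\sha(A_L)|_{\rm an}}{|\sha(A_L)|},\]
where the numerator is the (absolute value of the) order predicted by Birch and Swinnerton-Dyer. We write $\BSD_p(A_{/L})$ for the assertion that $\cB(A_{/L})$ is a $p$-adic unit.

\begin{theorem}\label{main}
Let $A$ be an elliptic curve over $\QQ$, $K$ an imaginary quadratic field in which every prime of bad reduction splits, and $F$ an unramified abelian extension of $K$. Set $G=\Gal(F/\QQ)$. Assume that the order of vanishing of $L(A_{/F},s)$ at $s=1$ takes its least possible value $[F:K]$, so that $\sha(A_F)$ is finite. Let $p$ be any prime and $F'/K$ the largest subextension of $F/K$ of degree prime to $p$.
\begin{enumerate}
\item[(i)] The number $\cB(A_{/F})$ is an integer.
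\item[(ii)] The assertions $\eTNC_p(F/K)$, $\BSD_p(A_{/F})$ and $\BSD_p(A_{/F'})$ are equivalent.
\item[(iii)] If $p$ or $[F:K]$ is odd, then $\eTNC_p(F/\QQ)$ holds if and only if $\BSD_p$ holds for $A_{/F'}$ and for the twists $A^\psi_{/\QQ}$ by the linear characters $\psi$ of $G$.
\item[(iv)] If $[F:K]$ is odd, then the full conjecture for $\bigl(h^1(A_{/F})(1),\ZZ[G]\bigr)$ holds if and only if $\cB(A_{/F})=\cB(A_{/\QQ})=1$.
\end{enumerate}
\end{theorem}

When $F'=K$ no information about $\sha(A_F)$ is needed.

\begin{corollary}\label{pclass}
In Theorem \ref{main} let $F$ be the Hilbert $p$-class field. Then $\eTNC_p(F/K)$ is equivalent to $\BSD_p(A_{/K})$. If $p$ is odd, then $\eTNC_p(F/\QQ)$ is equivalent to $\BSD_p$ over $\QQ$ for $A$ and its quadratic twist by $K$.
\end{corollary}

\begin{remark}
The two curves in Corollary \ref{pclass} have analytic ranks zero and one. For odd $p$ of good reduction and unramified in $K$, their $\BSD_p$ is known, for instance, if $A$ has complex multiplication \cite{BuF,Kob}, or if $p>3$ is ordinary and the representation on $A[p]$ is surjective \cite{BCS}. A proof of the exact formula for all curves over $\QQ$ of analytic rank at most one has been announced in \cite{OAbsd}. We do not use it. Granting it, however, the conclusion of \cite[Theorem 1.1]{BMW} holds for every odd $p$, assuming only that the bad primes split and that the order of vanishing is minimal. The latter condition follows from the hypotheses made there (see \cite[\S6.1]{BMW}).
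\end{remark}

\begin{remark}
By (i), the numerical estimate $|\sha(A_F)|_{\rm an}<2$ suffices to prove $\eTNC_p(F/K)$ for all $p$ at once.
\end{remark}

The method also applies to ramified extensions, to inert bad primes and to totally real base fields. In the next result $\fN^+$ and $\fN^-$ are the split and inert parts of the conductor of $A$, the $c_v$ are the Tamagawa numbers of $A_{/K}$, and $i_K$ is the index of the Heegner point in $A(K)$ (see \S\ref{heegner}).

\begin{theorem}\label{general}
Let $A$ be an elliptic curve over a totally real field $k$, $K/k$ a totally imaginary quadratic extension, $F/K$ a ring class extension and $p$ a prime. Assume the hypotheses {\rm (a)--(e)} of \S\ref{hyp}.
\begin{enumerate}
\item[(i)] Let $k=\QQ$. If $\fN^-\ne1$, suppose that $p$ is odd and that either $p\nmid\prod_{v\mid\fN^-}c_v$ or the conductor of $A$ is square-free and prime to $p$. Then $\cB(A_{/F})$ is integral at $p$, and claims {\rm (ii)} and {\rm (iii)} of Theorem \ref{main} hold.
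\item[(ii)] Let $p$ be odd and $F/K$ a $p$-extension. Suppose that $i_K^2$ and $|\sha(A_K)|\prod_{v\mid\fN^+}c_v$ have the same $p$-adic valuation, as happens if $i_K$ is a $p$-adic unit. Then $\eTNC_p(F/k)$ holds if and only if $\BSD_p(A_{/k})$ and $\BSD_p(A_{/K})$ hold.
\end{enumerate}
\end{theorem}

\begin{remark}
These results fall short of an unconditional proof of the full conjecture. We do not prove that $\cB(A_{/F})=1$: what is missing is the classical lower bound for the $p$-part of $\sha(A_{F'})$. If $p=2$ and $[F:K]$ is even we only treat $\Gal(F/K)$. We do not treat extensions $F/K$ that ramify above $p$.
\end{remark}

The framework of \cite{BMW} was extended to Heegner points of higher conductor by Burns and Macias Castillo \cite[\S12]{BMC}. The closest recent work is that of Castella and Sano \cite{CS}. They approach the refined conjecture over ring class fields through an equivariant Heegner point main conjecture, which is formulated at good ordinary primes and analysed at primes that split in $K$. We use neither a $\ZZ_p$-extension nor a main conjecture, and this is why every prime is accessible.

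The main step is to show that the Heegner point defines an integral element in the determinant of a Selmer complex over $\ZZ_p[\Gal(F/K)]$. This is stated in \S\ref{euler} and proved in \S\ref{tame} by deforming along ring class characters that are tamely ramified at auxiliary split primes. The obstructions to deforming Selmer classes include all alternating forms on the Selmer group. One can therefore push the locus where the Selmer rank jumps into codimension at least two, and integrality extends across such a locus. In \S\ref{cong} we relate this element to the equivariant Tamagawa number, and in \S\ref{special} we deduce the theorems above.

The use of ultrafilters to patch Selmer groups follows Sweeting \cite{Sw}. Tame deformations of this kind, and the computation of their first order obstruction at a limiting Frobenius element, appear in the work on the $p$-converse theorem announced by OpenAI; see the account of Burungale and Tian \cite[\S1.2.2]{BT}. A related use of generic obstruction matrices to bound Selmer groups is made in \cite{HR}. We prove what we need of these ideas. Our contribution is the codimension argument in the self-dual setting, its equivariant form, and the analysis in characteristic $p$.

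\section{Notations and setting}\label{notation}

Throughout, $k$ is a totally real field, $K$ a totally imaginary quadratic extension and $p$ a prime. The words `split' and `inert' refer to $K/k$. We write $G_E$ for the absolute Galois group of a field $E$, fix a complex conjugation $\tau\in G_k$ and set $g^\tau=\tau g\tau$ and $\bar v=\tau v$. A finite place $v$ has residue field $\kappa_v$, of order $q_v$. Pontryagin duals are written $M^\vee$.

For an ideal $\fc$ of $\cO_k$ we set $\cO_\fc=\cO_k+\fc\cO_K$ and let $K[\fc]$ be the class field of $K^\times\hat k^\times\hat\cO_\fc^\times$. A \emph{ring class extension} is an intermediate field $L$ of some $K[\fc]/K$. The element $\tau$ acts by inversion on $P_L:=\Gal(L/K)$. We fix such an extension $F$ and set $P=P_F$ and $G=\Gal(F/k)$.

We fix an elliptic curve $A$ over $k$ of conductor $\fN$. We write $T$ for its $p$-adic Tate module, $\rho$ for the Galois action on $T$, and $a_v$ for the trace of Frobenius at a place $v$.

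Let $j:\CC\cong\CC_p$ be an isomorphism, which we usually suppress. Let $L/E$ be a Galois subextension of $F/k$ with group $H$. The equivariant Tamagawa number of $\bigl(h^1(A_{/L})(1),\ZZ[H]\bigr)$ has an image
\[ T\Omega(L/E)\in K_0\bigl(\ZZ_p[H],\CC_p[H]\bigr)\cong\zeta(\CC_p[H])^\times/{\rm Nrd}\,K_1(\ZZ_p[H]),\]
where $\zeta$ denotes the centre. The assertion $\eTNC_p(L/E)$ is that this class is trivial for all $j$, and the full conjecture is the conjunction of these assertions over all $p$. Likewise $\BSD_p(A_{/L})$ means that $j(\cB(A_{/L}))\in\ZZ_p^\times$ for all $j$.

We use the following standard properties \cite{BF}. The class is invariant under isogeny. If $(\xi_\psi)_\psi$ represents it and $\xi$ is extended multiplicatively to all characters, then the classes for subgroups and quotients of $H$ are represented by the values of $\xi$ on induced and inflated characters. For trivial $H$ the class is that of $\cB(A_{/L})$ (see \cite{Kings,BuF}), and this fixes our normalisation. For a linear character $\psi$ of $G$ one has $\xi_\psi\in\cB(A^\psi_{/k})\ZZ_p^\times$.

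\section{The hypotheses}\label{hyp}

For the rest of the article we assume the following.
\begin{enumerate}
\item[(a)] $A$ is modular and $\fN=\fN^+\fN^-$, where the primes dividing $\fN^+$ split and $\fN^-$ is a product of distinct inert primes whose number has the parity of $[k:\QQ]-1$.
\item[(b)] Either $k=\QQ$ and $\fN^-=1$ (the \emph{classical case}), or $A[p]$ is absolutely irreducible as a $G_K$-module and $\End(A_{/F})=\ZZ$.
\item[(c)] $F/K$ is unramified at the places dividing $p\fN$.
\item[(d)] $A(\kappa_w)[p]=0$ for each place $w$ of $F$ whose ramification index over $K$ is divisible by $p$.
\item[(e)] $L(A_{/K},\chi,s)$ has a simple zero at $s=1$ for each character $\chi$ of $P$.
\end{enumerate}

\begin{remark}\label{hyprem}
Hypotheses (c) and (d) are empty if $F/K$ is unramified. By (a) and (c) every function in (e) has sign $-1$, so (e) says that $L(A_{/F},s)$ vanishes to order $[F:K]$. Thus (a)--(e) hold for every $p$ in the setting of Theorem \ref{main}.

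One has $\End(A_{/F})=\ZZ$ in the classical case too, since a field of complex multiplication would ramify at a bad prime. In particular $\QQ_p\otimes T$ is always absolutely irreducible as a $G_K$-module.
\end{remark}

\begin{remark}\label{manin}
If $k=\QQ$ we choose $A$ within its isogeny class as follows. The optimal quotient $A_0$ of $X_0(\fN)$ has Manin constant $\pm1$, by a theorem of Chi, Liu and Nie \cite[Theorem 1.1]{CLN}. (Only the $p$-part of this constant matters, and for $p^2\nmid\fN$ it was known earlier \cite{Ces}.) Suppose that there is an isogeny $A_0\to A_1$ of degree $p$ over $\QQ$. This isogeny and its dual multiply N\'eron differentials by integers with product $p$, so one of them is \'etale on N\'eron models. In this case we take $A$ to be the target of the \'etale one, and otherwise we take $A=A_0$.

Thus there is a parametrisation $\varphi_0:X_0(\fN)\to A$ with $\varphi_0(\infty)=0$ and Manin constant $\pm1$. Moreover, if $A[p]$ is reducible over $\QQ$, there is an isogeny $\alpha:A'\to A$ of degree $p$ that is \'etale on N\'eron models.
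\end{remark}

\section{Euler characteristics and Heegner points}\label{euler}

\subsection{Pointed complexes}\label{pointed}
Let $\Lambda$ be a reduced noetherian local ring with total ring of fractions $\Frac\Lambda$. A \emph{pointed complex} is a triple $(C,z,z^*)$ in which $C$ is a perfect complex of $\Lambda$-modules, $\Frac\Lambda\otimes C$ is acyclic outside degrees one and two, $z$ is a basis of its $H^1$, and $z^*$ is an isomorphism of its $H^2$ with $\Frac\Lambda$. We define $\lambda=\lambda(C,z,z^*)\in(\Frac\Lambda)^\times/\Lambda^\times$ by
\[ \Lambda\cdot(z\otimes z^*)=\lambda\cdot{\det}^{-1}_\Lambda(C).\]
The following properties come from those of the determinant functor.
\begin{enumerate}
\item[(L1)] Multiplying $z$ or $z^*$ by a scalar multiplies $\lambda$ by that scalar.
\item[(L2)] If $C'\to C$ has cone $\Lambda^m\xrightarrow{u}\Lambda^m$, in degrees zero and one, with $\det u$ a non-zero-divisor, then $\lambda(C,z,z^*)=\det(u)\,\lambda(C',z,z^*)$.
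\item[(L3)] Let $\mathfrak a$ be a radical ideal. Suppose that $z$ and $z^*$ identify $C_\fP$ with $\Lambda_\fP[-1]\oplus\Lambda_\fP[-2]$ for each prime $\fP$ minimal over $\mathfrak a$. Then $\lambda$ is a unit at these primes, and reduces to the invariant of $(C\otimes^{\mathbb L}\Lambda/\mathfrak a,z,z^*)$.
\end{enumerate}

\subsection{Selmer complexes}\label{selmer}
Fix a finite $\tau$-stable set $S$ of finite places of $K$ with $\Pic(\cO_{K,S})=0$, containing the places that divide $p\fN|\mu(K)|$ or ramify in $F/k$. Let $Q$ be a finite $\tau$-stable set of split places outside $S$, and $\mathfrak f_Q$ the product of the primes of $k$ below $Q$. Let $L$ be a $p$-extension of $F$ contained in $FK[\mathfrak f_Q]$.

Set $T_L=T\otimes\ZZ_p[P_L]$, where $G_K$ acts on the second factor by the inverse of the tautological character. Let $\hat A(L_v)\subseteq H^1(K_v,T_L)$ be the pro-$p$ completion of $\prod_{w\mid v}A(L_w)$, and define $\hat A^0(L_v)$ in the same way using the identity component of the N\'eron model. We put
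\[ X_v(L):=\begin{cases}0&\text{if $v\in Q$,}\\ \hat A^0(L_v)&\text{if $v\mid\fN^+$,}\\ \hat A(L_v)&\text{for the other $v\in S$.}\end{cases}\]

These $P_L$-modules are cohomologically trivial. Indeed, for $v$ unramified in $L$ this holds for $\hat A^0(L_v)$ by Lang's theorem and Hensel's lemma, and places dividing $\fN^-$ split completely in $L$. If $v\in S$ ramifies in $L$, then either $\hat A(L_v)=0$ by (d), or the inertia group has order prime to $p$ and acts trivially on $\hat A(L_v)$, and one reduces to the unramified case.

We may therefore define perfect complexes of $\ZZ_p[P_L]$-modules $Y_v(L)$ and $C(L,Q)$ by the exact triangles
\[ X_v(L)[-1]\to R\Gamma(K_v,T_L)\to Y_v(L),\qquad C(L,Q)\to R\Gamma(\cO_{K,S\cup Q},T_L)\to\bigoplus_{v\in S\cup Q}Y_v(L).\]
The complex $Y_v(L)$ is acyclic in degrees less than one, and
\begin{equation}\label{Ytors} H^1(Y_v(L))_{\rm tor}=\hat A(L_v)/X_v(L).\end{equation}
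By Poitou-Tate duality $C=C(L,Q)$ is acyclic outside degrees one, two and three, $H^3(C)=A(L)[p^\infty]^\vee$, and there is an exact sequence
\begin{equation}\label{PT}
0\to H^1(C)\to H^1_f(L,T)\to\bigoplus_{v\in S\cup Q}\hat A(L_v)/X_v(L)\to H^2(C)\to\Sel_{p^\infty}(A_L)^\vee\to0.
\end{equation}
A point $z\in A(L)$ thus defines a functional
\[ z^*:H^2(C)\to\Hom(A(L),\ZZ_p)\to\ZZ_p[P_L],\qquad h\mapsto\sum_{g\in P_L}h(gz)g.\]
By universal coefficients, $z^*$ comes from a morphism $C\to\ZZ_p[P_L][-2]$, which is unique up to a morphism killed by $|H^3(C)|$.

For $F\subseteq L'\subseteq L$, cohomological triviality gives $C(L,Q)\otimes^{\mathbb L}\ZZ_p[P_{L'}]\cong C(L',Q)$. This isomorphism induces the trace on points and takes $z^*$ to $(\Tr_{L/L'}z)^*$.

Finally let $v\nmid p\fN$, and let $\sigma_v\in P_L$ be a Frobenius element. If $v$ is unramified in $L$, then $\hat A(L_v)$ is the cokernel of $\Fr_v-1$ on $T_L$, a map of determinant
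\[ E_v:=1-a_v\sigma_v^{-1}+q_v\sigma_v^{-2}.\]
In general, inertia acts trivially on $\hat A(L_v)$ and $E_v$ annihilates it. For $Q\subseteq Q'$ there is an exact triangle
\begin{equation}\label{changeQ} C(L,Q')\to C(L,Q)\to\bigoplus_{v\in Q'\setminus Q}\hat A(L_v)[-1].\end{equation}

\subsection{Heegner points}\label{heegner}
By (a) there is a non-constant morphism $\varphi$ over $k$ from the Shimura curve of discriminant $\fN^-$ and level $\fN^+$ (taken modulo the centre) to $A$ that sends the Hodge class to torsion. We fix one, taking $\varphi=\varphi_0$ in the classical case.

For $\fc$ prime to $\fN$ let $x_\fc$ be the usual compatible CM points of conductor $\fc$. Set
\[ u_\fc:=[K^\times\cap\hat k^\times\hat\cO_\fc^\times:k^\times],\qquad y_\fc:=u_\fc^{-1}\varphi(x_\fc)\in\QQ\otimes A(K[\fc]).\]
The map $x\mapsto x/\bar x$ embeds the group of order $u_\fc$ in the roots of unity congruent to $1$ modulo $\fc$. Hence $u_\fc=1$ if $\fc$ is divisible by a place outside $S$. We write $i_K$ for the generalised index of $\ZZ\cdot\Tr_{K[1]/K}y_1$ in $A(K)$, torsion included.

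We use three known results. First, if $\fl\nmid\fc\fN$ is unramified in $K$, then \cite[\S6]{CV}
\begin{equation}\label{norm}
\Tr_{K[\fc\fl]/K[\fc]}(y_{\fc\fl})=\theta_\fl\,y_\fc,\qquad\theta_\fl:=\begin{cases}a_\fl-\sigma_v-\sigma_v^{-1}&\text{if $\fl=v\bar v$,}\\ a_\fl&\text{if $\fl$ is inert.}\end{cases}
\end{equation}
Second, for a character $\chi$ of $P_{K[\fc]}$ put $y_{\fc,\chi}=\sum_g\chi(g)\,gy_\fc$. The Gross-Zagier formula \cite{GZ}, in the form given by Cai, Shu and Tian \cite[Theorems 1.1 and 1.5]{CST}, states that if $\chi$ has conductor exactly $\fc$ then
\begin{equation}\label{GZ}
{\rm N}\fc\cdot L'(A_{/K},\chi,1)=\nu_{\rm GZ}\,\langle y_{\fc,\chi},y_{\fc,\chi^{-1}}\rangle_K.
\end{equation}
Here the pairing is the N\'eron-Tate height relative to $K$, and $\nu_{\rm GZ}\neq0$ is independent of $\fc$ and $\chi$. If $k=\QQ$ then $\nu_{\rm GZ}=8\pi^2(f,f)/(|d_K|^{1/2}\deg\varphi)$, where $f$ is the newform of $A$. Third, since $\End(A_{/F})=\ZZ$, a theorem of Nekov\'a\v r \cite[Theorem 3.2]{Nek} shows that if $\chi$ factors through $P$ and $y_{\fc,\chi}\ne0$, then the $\chi$-part of $A(F)$ has rank one and that of $\sha(A_F)$ is finite. By (e), therefore, $\QQ\otimes A(F)\cong\QQ[P]$ and $\sha(A_F)$ is finite.

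Call a local factor $R$ of $\ZZ_p[P]$ \emph{faithful} if $P\to R^\times$ is injective. Every local factor is a faithful one for a suitable subextension of $F/K$, and this subextension inherits (a)--(e). Until the end of \S\ref{comparison} we fix a faithful factor $R$, and we regard elements of group rings as lying in $\CC_p\otimes R$. Let $\fc$ be the conductor of $F$, and set
\[ z(L,Q):=\Tr_{K[\fc\mathfrak f_Q]/L}(y_{\fc\mathfrak f_Q}),\qquad z_F:=z(F,\emptyset).\]
If $Q$ is not empty, then $z(L,Q)$ is a point of $A(L)$. We also set
\[ \cR:=\sum_{g\in P}\langle z_F,gz_F\rangle_F\,g,\qquad\cL_\fc:=\sum_\chi L'_\fc(A_{/K},\chi,1)\,e_\chi,\]
where $e_\chi$ is the idempotent of $\chi$ and the subscript removes the Euler factors at places dividing $\fc$.

\begin{lemma}\label{heights}
The element $\cR$ is invertible in $\CC_p\otimes R$, and $\cL_\fc/\cR\in\nu_{\rm GZ}R^\times$.
\end{lemma}

\begin{proof}
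Let $\fl\mid\fc$ have norm $q$, and let $\epsilon$ be $1$, $-1$ or $0$ according as $\fl$ is split, inert or ramified. The inertia group $I_\fl\subseteq P$ has order dividing $q-\epsilon$ times a power of $q$, and $p\nmid q$. Every character $\chi$ of $R$ is faithful on the prime-to-$p$ part of $P$. So if $I_\fl$ is not a $p$-group, then the conductor of $\chi$ has the same exponent at $\fl$ as $\fc$.

Suppose that $I_\fl$ is a $p$-group. Then $\fl$ divides $\fc$ exactly once, $\epsilon\ne0$ and $|I_\fl|$ divides $q-\epsilon$. Choose Frobenius elements with $\sigma_{\bar v}=\sigma_v^{-1}$, and with $\sigma_v=1$ if $\fl$ is inert. The element $E_\fl:=\prod_{v\mid\fl}E_v$ is a unit of $R$, by (d). Directly from the definitions, $E_\fl\equiv\epsilon\theta_\fl^2$ modulo $q-\epsilon$. Hence $\theta_\fl$ is a unit and $E_\fl/(q\theta_\fl^2)\equiv1$ modulo $|I_\fl|$. With $e_{I_\fl}$ the idempotent of $I_\fl$, it follows that
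\[ U_\fl:=1+\bigl(E_\fl/(q\theta_\fl^2)-1\bigr)e_{I_\fl}\]
lies in $R$. All its character values are units, so $U_\fl\in R^\times$.

Now $\chi(\cR)=\langle y_{\fc,\chi},y_{\fc,\chi^{-1}}\rangle_K$. If $\chi(I_\fl)=1$, then removing the Euler factors above $\fl$ multiplies $L'(A_{/K},\chi,1)$ by $q^{-2}\chi(E_\fl)$. So \eqref{norm} and \eqref{GZ} show that $\chi(\cR)\ne0$ and that $\cL_\fc/\cR=\nu_{\rm GZ}({\rm N}\fc)^{-1}\prod_\fl U_\fl$.
\end{proof}

By this lemma and \eqref{PT}, the triple $(R\otimes C(F,\emptyset),z_F,z_F^*)$ is a pointed complex. We write $\lambda_R$ for its invariant. If $F=K$, then counting orders in \eqref{PT} gives
\begin{equation}\label{index}
\lambda_{\ZZ_p}=\frac{i_K^2}{|\sha(A_K)|\prod_{v\mid\fN^+}c_v}.
\end{equation}

\begin{theorem}\label{integral}
The element $\lambda_R$ belongs to $R$.
\end{theorem}

\section{Tame deformations}\label{tame}

In this section we prove Theorem \ref{integral}.

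\subsection{Auxiliary systems}
Fix a basis of $\ZZ_p(1)$ and a non-principal ultrafilter $\mathcal U$ on the positive integers. Limits over $n$ are taken along $\mathcal U$, so they exist in any compact Hausdorff space. Set $\cG=\prod_nG_K$, and $\rho(g)=\lim\rho(g_n)$ for $g\in\cG$. We embed $G_K$ diagonally in $\cG$.

An \emph{auxiliary system} of length $r\ge0$ consists, for each $n$ and each $1\le i\le r$, of a split place $w_{i,n}\notin S$, a decomposition group at this place, and a ring class character $\eta_{i,n}:G_K\to\ZZ/p^n$. For fixed $n$ the places $w_{i,n}$ and $\bar w_{i,n}$ must be distinct, and we write $Q_n$ for the set they form. We also require the following.
\begin{enumerate}
\item[(A1)] The norm of $w_{i,n}$ is $1$ modulo $p^n$. The character $\eta_{i,n}$ is unramified outside $w_{i,n}$ and $\bar w_{i,n}$, and is locally trivial at the non-split places in $S$. On inertia at $w_{i,n}$ it is the tame character with values in $\mu_{p^n}\cong\ZZ/p^n$.
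\item[(A2)] No root of $X^2-(\lim a_{w_{i,n}})X+1$ is a root of unity.
\end{enumerate}
At $\bar w_{i,n}$ we use the $\tau$-conjugate decomposition group. Since $\tau$ acts as $-1$ both on $\eta_{i,n}$ and on $\mu_{p^n}$, the restriction of $\eta_{i,n}$ to inertia at $\bar w_{i,n}$ is again the tame character. By the \emph{places of the system} we mean the elements of $S$ and the $2r$ sequences $w_i$, $\bar w_i$.

Let $F_n$ be the compositum of $F$ and the fields cut out by the $\eta_{i,n}$. Then $P_{F_n}=P\times(\ZZ/p^n)^r$, and the second factor is generated by inertia at $Q_n$. In particular
\begin{equation}\label{torsion} A(F_n)[p^\infty]=A(F)[p^\infty].\end{equation}
Put $\Lambda=R[[t_1,\dots,t_r]]$ and $\Lambda_n=\Lambda/\bigl((1+t_i)^{p^n}-1\bigr)_i$. We identify $R\otimes_{\ZZ_p[P]}T_{F_n}$ with the twist of $T\otimes\Lambda_n$ by
\[ \Psi_n=\Psi_R\prod_i(1+t_i)^{\eta_{i,n}},\]
where $\Psi_R$ is the inverse of $G_K\to P\to R^\times$. The limit $\Psi:\cG\to\Lambda^\times$ satisfies $\Psi(g^\tau)=\Psi(g)^{-1}$.

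The ring $\Lambda$ is reduced and Cohen-Macaulay, and $\Lambda[1/p]$ is regular. The only prime of height one containing $p$ is $\fp_0:=\fm_R\Lambda$, where $\fm_R$ is the maximal ideal of $R$. We call the system \emph{ample} if $r\ge2$ and $\lim\eta_{1,n}(\Fr_v)\ne0$ in $\ZZ_p$ for every split $v\in S$. An \emph{extension} of a system is obtained by adding further indices $i$. It preserves ampleness. We denote the new variables by $s$, and mark objects attached to the extension with a prime.

\subsection{Limits of Selmer complexes}
Let $(B,\fm)$ be a local ring that is module-finite over $\Lambda$. For complexes $D_n$ of flat $B\otimes_\Lambda\Lambda_n$-modules we set
\[ \lim D_n:=\varprojlim_m\ \prod\nolimits_{\mathcal U}\,D_n/\fm^mD_n,\]
where $\prod_{\mathcal U}$ is the ultraproduct. This is a complex of completed free $B$-modules, and the construction respects cones and homotopies. In all our applications the cohomology of $D_n/\fm$ has bounded dimension and lies in a fixed finite range of degrees. Splitting off contractible summands then shows that $\lim D_n$ is homotopy equivalent to a minimal bounded complex of finite free $B$-modules. If the $D_n$ are perfect, its matrices are the limits of those of their minimal models. In particular, if $b_n$ annihilates the cokernel of the differential into a common top degree, then $\lim b_n$ annihilates the corresponding cokernel in the limit.

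We apply this to flat models of the triangles in \S\ref{selmer}, projected to $R$. We obtain perfect complexes of $\Lambda$-modules $\mathbf X_v$, $\mathbf Y_v$ and
\[ \bD:=\lim\,R\otimes C(F_n,Q_n).\]
The required bounds follow from base change to $F$ and \eqref{changeQ}, since $|Q_n|=2r$.

Let $J\subseteq\Lambda$ be the ideal of limits of sequences $b_n\in\Lambda$ such that $b_n$ annihilates the $R$-part of $\bigoplus_v\hat A(F_{n,v})/X_v(F_n)$.

\begin{lemma}\label{J}
The ideal $J$ contains an element $b^\circ$ whose constant term is a non-zero-divisor of $R$. If the system is ample, then $J$ lies in no prime of height one.
\end{lemma}

\begin{proof}
The terms at $w_i$ and $\bar w_i$ are killed by $t_i$ and by the corresponding element $E_v$. By (A2) the constant term of $\lim E_v$ is a non-zero-divisor, so $t_i$ and $\lim E_v$ lie in no common prime of height one. The term at $v\mid\fN^+$ is killed by the order of the geometric component group $\Phi_v$ and by $\sigma_v^m-1$, where $m=|{\rm Aut}\,\Phi_v|$. For an ample system $\lim\sigma_v^m-1\notin\fp_0$. The other terms vanish, and both claims follow on taking products.
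\end{proof}

Suppose that $r\ge1$ and put $z_n=z(F_n,Q_n)$. For $b=\lim b_n$ in $J$, the $R$-part of $b_nz_n$ lies in $H^1(C(F_n,Q_n))$ by \eqref{PT}, and these classes have a limit $[bz]\in H^1(\bD)$. Since $b^\circ[bz]=b[b^\circ z]$, the class $\bz:=[b^\circ z]/b^\circ$ in $\Frac\Lambda\otimes H^1(\bD)$ satisfies $b\bz=[bz]$ for all $b\in J$. The morphisms $z_n^*$ have a limit $\bz^*:\bD\to\Lambda[-2]$. For $r=0$ we take $\bz=z_F$ and $\bz^*=z_F^*$.

\begin{lemma}\label{specialise}
For every system, $(\bD,\bz,\bz^*)$ is a pointed complex. Let $\boldsymbol\lambda$ be its invariant. For any extension, $\boldsymbol\lambda'$ is a unit at the primes minimal over $(s)$ and reduces to $\boldsymbol\lambda$ modulo $(s)$.
\end{lemma}

\begin{proof}
The empty system gives a pointed complex and every system extends it. So we may assume that $(\bD,\bz,\bz^*)$ is pointed and prove both claims for an extension.

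Let $\theta\in\Lambda$ be the product of the limits of $a_w-\sigma_w-\sigma_w^{-1}$ over the new sequences $w=w_i$. It is a non-zero-divisor by (A2). Base change and \eqref{changeQ} give a morphism $\bD'/(s)\to\bD$ whose cone is as in (L2), with determinant $\prod_w\lim E_wE_{\bar w}$. This determinant is $\theta^2$, because $\lim q_w=1$.

Over $\Frac\Lambda$ this morphism is an isomorphism, and by \eqref{norm} it identifies $\bz'$ with $\theta\bz$ and $\bz'^*$ with $\theta\bz^*$. Indeed, by \eqref{torsion} the corresponding identities at level $n$ hold after multiplication by an integer independent of $n$, and so they pass to the limit.

If $\fP$ is minimal over $(s)$, the minimal model of $\bD'_\fP$ therefore has rank one in each of the degrees one and two, and its first term is generated by the cocycle $\bz'$. Its differential is thus zero. Every minimal prime of $\Lambda'$ lies in such a $\fP$, so the triple is pointed. By (L1)--(L3), $\boldsymbol\lambda'$ reduces to $\theta^2\boldsymbol\lambda/\theta^2=\boldsymbol\lambda$.
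\end{proof}

\subsection{Selmer groups at primes of height one}\label{heightone}
Fix an ample system and a prime $\fp$ of $\Lambda$ of height one. Let $B\supseteq\Lambda/\fp$ be a module-finite domain, $\Bbbk$ an algebraic closure of its fraction field, and $V=T\otimes\Bbbk$. By Remark \ref{hyprem}, $V$ is an irreducible $G_K$-module unless $\fp=\fp_0$ and we are in the classical case. If it is reducible, we fix a stable line $W^+$, defined over a finite field which we may take to lie in $B$, and put $W^-=V/W^+$. When the isogeny $\alpha$ of Remark \ref{manin} exists, we take $W^+$ to be spanned by $\alpha(A'[p])$. The letter $W$ denotes any of $V$, $W^+$ and $W^-$, and $W^*=\Hom(W,\Bbbk(1))$.

Twist the natural $B$-lattice of $W$ by $\Psi_n$, form the continuous cochain complex of the Galois group $G_{K,S\cup Q_n}$, take the limit and tensor with $\Bbbk$. We write $\bH^i(W\Psi)$ for the resulting cohomology, and $\bH^i_v(W\Psi)$ for its local analogue at a place $v$ of the system. The same notation applies to $W^*\Psi^{-1}$ and $\Bbbk(1)$. Cup products and local invariants pass to the limit, and the following properties hold.
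\begin{enumerate}
\item[(H1)] Local duality, Poitou-Tate duality and the Euler characteristic formulas hold. For the duality maps are morphisms of perfect complexes over $B$ that are quasi-isomorphisms modulo $\fm$, and Euler characteristics can also be computed modulo $\fm$.
\item[(H2)] The local invariants identify $\bH^2(\Bbbk(1))$ with the vectors of sum zero in $\bigoplus_v\Bbbk$. This holds at each finite level because $\Pic(\cO_{K,S})=0$ and $K$ has no real place.
\item[(H3)] Evaluation on sequences embeds the limit cochain complex in the cochain complex of the abstract group $\cG$, bijectively in degree zero. Indeed, if $c_n\ne0$ modulo $\fm^m$ for $\mathcal U$-almost all $n$, one can choose arguments at which $c_n$ does not vanish. Injectivity persists over $\Bbbk$ by flatness.
\end{enumerate}

Let $\cH=\prod_nG_{F_n(A[p^\infty])}$, a $\tau$-stable normal subgroup of $\cG$. As $r\ge2$, some $1+t_i$ has infinite order modulo $\fp$. Inertia at $w_i$ then provides an element $\iota\in\cG$ whose components act trivially on $T$ and for which $\Psi(\iota)$ has infinite order in $\Bbbk^\times$. This element is central in $\cG/\cH$. By (H3) and Sah's lemma we obtain:
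\begin{enumerate}
\item[(H4)] $\bH^0(W\Psi)=0$ and restriction embeds $\bH^1(W\Psi)$ in $\Hom_\cG(\cH,W\Psi)$. The same holds for $W^*\Psi^{-1}$.
\end{enumerate}

Let $\cF_v(V)\subseteq\bH^1_v(V\Psi)$ be the image of $H^1(\mathbf X_v[-1]\otimes\Bbbk)$, that is, the span of the limits of classes from $X_v(F_n)$. Let $\cF_v(W^+)$ be its preimage and $\cF_v(W^-)$ its image. These conditions define Selmer groups $\Sel(W)\subseteq\bH^1(W\Psi)$, and their orthogonal complements define $\Sel^*(W)\subseteq\bH^1(W^*\Psi^{-1})$. Put $\delta_v(W)=\dim\cF_v(W)-\dim\bH^0_v(W\Psi)$. From (H1) and (H4) one obtains the Greenberg-Wiles formula
\begin{equation}\label{GW}
\Delta(W):=\dim\Sel(W)-\dim\Sel^*(W)=\sum_v\delta_v(W)-[k:\QQ]\dim W.
\end{equation}
We identify $V^*$ with $V$ by the Weil pairing, and put $x^\tau(g)=\tau x(g^\tau)$. Kummer images are isotropic and are permuted by $\tau$, so $x\mapsto x^\tau$ is a $\Bbbk$-linear map from $\Sel(V)$ to $\Sel^*(V)$.

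\begin{lemma}\label{fibre}\
\begin{enumerate}
\item[(i)] The complex $\bD\otimes\Bbbk$ is acyclic outside degrees one and two, and its $H^1$ is $\Sel(V)$.
\item[(ii)] One has $\delta_v(V)=[K_v:\QQ_p]$ if $v\mid p$, and $\delta_v(V)=0$ otherwise.
\item[(iii)] If $\dim\Sel(V)\le1$, then $\boldsymbol\lambda\in\Lambda_\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
The linear dual of $Y_v(F_n)$ over the group ring is its $\ZZ_p$-linear dual. It is acyclic in positive degrees, and its $H^0$ is the Pontryagin dual of \eqref{Ytors}. So the dual of $\mathbf Y_v$ is acyclic in positive degrees and its $H^0$ is killed by $J$. By Lemma \ref{J}, $\mathbf Y_v\otimes\Bbbk$ is therefore acyclic in degrees less than one. Similarly $H^3(\bD)$ is killed by every $t_i$, by \eqref{torsion}. With (H4) this proves (i).

It also shows that the cohomology of $\mathbf X_v[-1]\otimes\Bbbk$ is $\bH^0_v(V\Psi)$ in degree zero and $\cF_v(V)$ in degree one. Thus $\delta_v(V)$ is the rank of $X_v(F_n)$ over the group ring, and this gives (ii).

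In the situation of (iii), the minimal model of $\bD_\fp$ has rank at most one in degree one. Since $\bD$ is pointed and $\Lambda$ is reduced, this model must be $\Lambda_\fp[-1]\oplus\Lambda_\fp[-2]$. Both $\bz$ and $\bz^*$ are integral at $\fp$, the first because $J\not\subseteq\fp$, and $\boldsymbol\lambda$ is the product of their coordinates.
\end{proof}

\subsection{The choice of auxiliary primes}
Let $w\notin S$ be a split place with $q_w\equiv1$ modulo $p^n$. As $\Pic(\cO_{K,S})=0$, the ray class group of conductor $w$ is $(\kappa_w^\times\oplus\ZZ^S)/\cO_{K,S}^\times$. Suppose that the $p^n$-th power residue symbol at $w$ is given on $\cO_{K,S}^\times$ by $\sum_{v\in S}d_v\ord_v$. Then there is a character $\eta_0:G_K\to\ZZ/p^n$ that is unramified outside $w$, is the tame character on inertia at $w$, and has $\eta_0(\Fr_v)=\pm d_v$ for $v\in S$. The character
\begin{equation}\label{eta} \eta(g):=\eta_0(g)-\eta_0(g^\tau)\end{equation}
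is a ring class character. It satisfies (A1) if $d_v=0$ for all non-split $v$. The same construction applies with $S\cup Q_n$ in place of $S$. By Chebotarev's theorem, Frobenius elements at split places outside any finite set are dense in $G_K$.

In the setting of \S\ref{heightone}, call $\sigma\in\cG$ \emph{suitable} if each $\sigma_n$ fixes all $p$-power roots of all elements of $K^\times$, no eigenvalue of $\rho(\sigma)$ in $\CC_p$ is a root of unity, and $\sigma-1$ is invertible on $V\Psi$.

\begin{lemma}\label{existence}\
\begin{enumerate}
\item[(i)] Ample systems exist.
\item[(ii)] For any ample system and any prime of height one there is a suitable $\sigma$. For $g,h\in\cH$ the product $\sigma[g,h]$ is also suitable.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\rho(G_K)$ contains an open subgroup of either ${\rm GL}_2(\ZZ_p)$ or a Cartan subgroup \cite{Serre}. So there is an element $\gamma$ of $G_K$ that acts on $T$ as an integer $e>1$, and an element $g_0$ of $G_{K(\mu_{p^\infty})}$ whose eigenvalues are not roots of unity.

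For $g\in G_{K(\mu_{p^\infty})}$ let $\varkappa(g)\in\Hom(K^\times,\ZZ_p(1))$ be its Kummer character. Since $\varkappa(\gamma g\gamma^{-1})=e^2\varkappa(g)$, the element $g^\flat:=\gamma g\gamma^{-1}g^{-e^2}$ has $\varkappa(g^\flat)=0$. It acts as $g^{1-e^2}$ on $T$ and on every abelian extension of $K$.

(i) Let $S^+$ contain one place from each conjugate pair of split places in $S$. By Kummer theory the image of $\varkappa$ in $\Hom(\cO_{K,S}^\times,\ZZ_p(1))$ is open. So there is a $g_1$ for which $\varkappa(g_1)$ restricts to $d\sum_{v\in S^+}\ord_v$ with $d\ne0$. The element $[\gamma,g_1]g_0^\flat$ has the same property, with $(e^2-1)d$ in place of $d$, and it acts on $T$ as $g_0^{1-e^2}$. Choose two sequences of places whose Frobenius elements approximate it sufficiently well, and use \eqref{eta}.

(ii) For all but at most two integers $m$, no eigenvalue of $g_0\iota^m$ on $V\Psi$ is a root of unity. For such an $m$ the element $(g_0\iota^m)^\flat$ is suitable. The last claim holds because $\varkappa$ is a homomorphism.
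\end{proof}

\subsection{The obstruction to first order}
We keep the setting of \S\ref{heightone}. Call an extension of the system \emph{neutral} if its new characters are locally trivial at all places in $S\cup Q_n$, and the sequences of Frobenius elements at the new places have no eigenvalue $1$ on $V\Psi$.

For a neutral extension we can take cohomology with coefficients in any $\Bbbk[[s]]$-algebra $\mathcal E$, by means of the map $B[[s]]\to\mathcal E$. The local cohomology at a new place vanishes: this holds for $\mathcal E=\Bbbk$ by the condition on Frobenius and (A1), and hence in general by Nakayama's lemma. At an old place $v$ it is $\bH^i_v(W\Psi)\otimes\mathcal E$. We let $\Sel(W,\mathcal E)$ be the group defined by the conditions $\cF_v(W)\otimes\mathcal E$. By the localisation sequence at the new places, inflation gives $\Sel(W,\Bbbk)=\Sel(W)$.

By (H4) the global complex over $\Bbbk[[s]]$ has a minimal model beginning in degree one. Hence there is a map $u$ of finite free $\Bbbk[[s]]$-modules with
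\begin{equation}\label{matrix} \Sel(W,\mathcal E)=\ker(u\otimes\mathcal E)\quad\text{for all $\mathcal E$.}\end{equation}
After cancelling units we may assume that $u$ vanishes at $s=0$ and has source $\Sel(W)\otimes\Bbbk[[s]]$. For a vector $c=(c_i)$ over $\Bbbk$, we say that $x\in\Sel(W)$ \emph{lifts along $c$} if it comes from $\Sel(W,\Bbbk[\varepsilon])$, where $\varepsilon^2=0$ and $s_i\mapsto c_i\varepsilon$.

For $g,h\in\cH$ we define bilinear forms on $\Sel(W)\times\Sel^*(W)$ by
\[ \beta_{g,h}(x,y):=\langle x(g),y(h)\rangle-\langle x(h^\tau),y(g^\tau)\rangle.\]

\begin{proposition}\label{obstruction}
Fix $W$. There is a neutral extension, and a linear map $\beta\mapsto c(\beta)$ on the span of the forms $\beta_{g,h}$, with the following property. If $x\in\Sel(W)$ lifts along $c(\beta)$, then $\beta(x,y)=0$ for all $y\in\Sel^*(W)$.
\end{proposition}

\begin{proof}
Replacing $g$ by $\iota g\iota^{-1}$ multiplies $\beta_{g,h}$ by $\Psi(\iota)$ and $\beta_{h,g}$ by $\Psi(\iota)^{-1}$. The span therefore has a basis of the form $\beta_i=\beta_{g_i,h_i}-\beta_{h_i,g_i}$ with $1\le i\le m$. Choose a suitable $\sigma_0$ and put $\sigma_i=\sigma_0[g_i,h_i]$.

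Choose cocycles representing bases of $\Sel(W)$ and $\Sel^*(W)$. For each pair $x,y$ of these, $x\cup y$ is locally trivial. By (H2) there is then a cochain $f$, with values in $\Bbbk(1)$, such that $df=x\cup y$. We extend these choices bilinearly.

These finitely many cochains are $\Bbbk$-linear combinations of limit cochains. Each limit cochain is described by locally constant functions on $G_K$, indexed by $n$ and by the exponent of $\fm$. For $0\le i\le m$ and each $n$, choose a new split place with a Frobenius element so close to the $n$-th component of $\sigma_i$ that the following holds. The place splits completely in the field of $p^n$-th roots of $(S\cup Q_n)$-units. Moreover $\rho$ modulo $p^n$, $\Psi_n$, and the finitely many functions of index $n$ and exponent at most $n$ agree on the two elements, and also on their $\tau$-conjugates.

Define the new characters $\eta_i$ by \eqref{eta} with all $d_v=0$. Since $\det\rho(\sigma_i)=1$, the eigenvalues of $\sigma_i^\tau$ on $V\Psi$ are the inverses of those of $\sigma_i$. So we obtain a neutral extension. For $\beta=\sum_{i\ge1}c_i\beta_i$ we set $c_0=-\sum_{i\ge1}c_i$ and $c(\beta)=(c_0,\dots,c_m)$.

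Put $\eta=\sum_{i\ge0}c_i\eta_i$. Over $\Bbbk[\varepsilon]$ the differential is $d+\varepsilon\,\eta\cup(-)$. A lift of $x$ is thus a cochain $x+\varepsilon x_1$ with $dx_1=-\eta\cup x$. It follows that
\[ \omega:=x_1\cup y-\eta\cup f\]
is a $2$-cocycle with values in $\Bbbk(1)$. We compute its local invariants.

At an old place $v$ the character $\eta$ vanishes and $x_1$ restricts to a cocycle with class in $\cF_v(W)$. So the invariant is zero.

Let $w$ be one of the two new places with index $i$, and let $\sigma$ be $\sigma_i$ or $\sigma_i^\tau$ accordingly. The cochains $x$, $y$ and $f$ are unramified at $w$, and there $x=da$ with $a=(\sigma-1)^{-1}x(\sigma)$. The cocycle $x_1-\eta\cup a$ is a coboundary, because $\bH^1_w(W\Psi)=0$. So $\omega$ is cohomologous to $\eta\cup(a\cup y-f)$, and $a\cup y-f$ is an unramified cocycle. Its cup product with an unramified character is zero, and on inertia $\eta$ is $c_i$ times the tame character. Up to a universal sign, the invariant is therefore $c_i\mu(\sigma)$, where
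\[ \mu(\sigma):=\bigl\langle(\sigma-1)^{-1}x(\sigma),y(\sigma)\bigr\rangle-f(\sigma).\]
The reciprocity law (H2), for the enlarged set of places, now gives
\begin{equation}\label{recip}\sum_{i=0}^mc_i\bigl(\mu(\sigma_i)+\mu(\sigma_i^\tau)\bigr)=0.\end{equation}

On $\cH$ the cocycles $x$ and $y$ are homomorphisms, and $f(gh)=f(g)+f(h)-\langle x(g),y(h)\rangle$. Hence
\[ \mu(\sigma[g,h])-\mu(\sigma)=-f([g,h])=\langle x(g),y(h)\rangle-\langle x(h),y(g)\rangle.\]
Adding this identity to its $\tau$-conjugate shows that $\mu(\sigma_i)+\mu(\sigma_i^\tau)$ exceeds $\mu(\sigma_0)+\mu(\sigma_0^\tau)$ by $\beta_i(x,y)$. As $\sum_{i\ge0}c_i=0$, equation \eqref{recip} says that $\beta(x,y)=0$.
\end{proof}

\begin{lemma}\label{forms}\
\begin{enumerate}
\item[(i)] If $V$ is irreducible, then the forms $(x,x')\mapsto\beta_{g,h}(x,x'^\tau)$ span the space of alternating forms on $\Sel(V)$.
\item[(ii)] Let $W=W^\pm$. Suppose that all $\beta_{g,h}$ vanish but that neither $\Sel(W)$ nor $\Sel^*(W)$ is zero. Then $\Delta(W)=0$, and the character $W^-$ of $G_K$ is the $\tau$-conjugate of $W^+$.
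\end{enumerate}
\end{lemma}

\begin{proof}
(i) The form $(v,v'):=\langle v,\tau v'\rangle$ on $V$ is symmetric and non-degenerate, and
\[ \beta_{g,h^\tau}(x,x'^\tau)=\bigl(x(g),x'(h)\bigr)-\bigl(x(h),x'(g)\bigr).\]
The maps $x\mapsto x(g)$, for $g\in\cH$, span a $\cG$-stable subspace of $\Hom(\Sel(V),V\Psi)$. By (H4) they have no common kernel, so by irreducibility they span the whole space. We may therefore replace the evaluations at $g$ and $h$ by $\ell\otimes v$ and $\ell'\otimes v'$, for any linear forms $\ell,\ell'$. The result is $(v,v')\,\ell\wedge\ell'$.

(ii) For non-zero $x$ and $y$ we have $x(g)y(h)=x(h^\tau)y(g^\tau)$ on $\cH\times\cH$. By (H4) the function $g\mapsto y(g^\tau)$ is then a non-zero multiple of $x$. So both Selmer groups are lines. Comparing the actions of $\cG$ on these two functions shows that $W$ is the $\tau$-conjugate of $W^*$, and the Weil pairing identifies $(W^\pm)^*$ with $W^\mp$.
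\end{proof}

\subsection{The prime of characteristic \texorpdfstring{$p$}{p}}

\begin{proposition}\label{residual}
There is an ample system for which $\dim\Sel(V)\le1$ at $\fp_0$.
\end{proposition}

\begin{proof}
Choose an ample system that minimises the sum of the dimensions of the (one or three) groups $\Sel(W)$ at $\fp_0$. For a neutral extension, the dimensions at $\fp_0'$ are those of the groups $\Sel(W,\Frac\Bbbk[[s]])$. By \eqref{matrix} none of them is larger than before, and one is smaller unless every class lifts along every vector. Proposition \ref{obstruction} thus shows that all the forms $\beta_{g,h}$ vanish, for each $W$. If $V$ is irreducible, we conclude by Lemma \ref{forms}(i).

Suppose that $V$ is reducible, so that we are in the classical case. Either $\alpha$ exists, or $A[p]$ is irreducible over $\QQ$ and then $V\cong W^+\oplus W^-$. We first claim that
\begin{equation}\label{positive}\delta_v(W^\pm)\ge0\quad\text{for every place $v$ of the system.}\end{equation}
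If $v$ is split, then $\Psi$ has infinite order on the decomposition group, by ampleness and (A1). Hence $\bH^0_v(W^\pm\Psi)=0$. If $v$ is not split, then $\Psi$ restricts to the reduction $\bar\Psi_R$ of $\Psi_R$. If such a $v$ ramifies in $F/K$, then again $\bH^0_v(W^\pm\Psi)=0$. Indeed, either the inertia group is a $p$-group and (d) applies, or $\bar\Psi_R$ is ramified because $R$ is faithful.

In the remaining case $A$ has good reduction and $\bar\Psi_R$ is locally an unramified character of order at most two, which we absorb by twisting $A$. The norm is surjective in unramified extensions, so $\cF_v(V)$ is spanned by the Kummer image of $A(K_v)$. By Lang's theorem this contains the unramified classes. Hence so does $\cF_v(W^+)$. So does $\cF_v(W^-)$, either because $W^-$ is a direct summand, or because $\cF_v(W^-)$ is spanned by the Kummer image for $\alpha$. The space of unramified classes has the same dimension as $\bH^0_v$, and \eqref{positive} follows.

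The long exact sequence gives $\delta_v(W^+)+\delta_v(W^-)=\delta_v(V)$. By Lemma \ref{fibre}(ii), \eqref{GW} and \eqref{positive}, we have $\delta_v(W^\pm)=0$ for $v\nmid p$, and
\[ \Delta(W^+)=-\Delta(W^-)\in\{-1,0,1\}.\]
It now suffices to rule out the conclusion of Lemma \ref{forms}(ii). For then $\dim\Sel(W^\pm)=\max(\Delta(W^\pm),0)$, and so $\dim\Sel(V)\le\dim\Sel(W^+)+\dim\Sel(W^-)\le1$. There are three cases.

\emph{The isogeny $\alpha$ exists.} The Kummer class of a point maps in $W^-$ to the class of its fibre under $\alpha$. On identity components of N\'eron models $\alpha$ is \'etale and surjective, so for a point of $A^0$ this fibre has an unramified point. Thus $\cF_v(W^-)$ consists of unramified classes for $v\mid p$. It follows that $\delta_v(W^-)=0$ and $\Delta(W^-)=-1$.

\emph{$A[p]$ is irreducible over $\QQ$ and $\tau W^+=W^+$.} Then $A[p]$ is not absolutely irreducible over $\QQ$. As $\det\rho(\tau)=-1$, this forces $p=2$, and $W^+$ and $W^-$ are distinct cubic characters of $G_\QQ$. They remain distinct on $G_K$, and each is its own $\tau$-conjugate.

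\emph{$\tau W^+\ne W^+$.} Every element of $G_\QQ\setminus G_K$ exchanges these two lines, so it acts non-trivially on $A[p]$ and has scalar square. Primes that ramify in $K$ are good, and hence $p$ is the only such prime. Let $v$ be the place above it. If the reduction at $p$ were supersingular, inertia would act through a cyclic group of order $p^2-1$ \cite[\S1.11]{Serre}. A generator would exchange the two lines, although its square is not scalar. So the reduction is ordinary. The kernel of reduction spans a line $V^0$ stable under $G_{\QQ_p}$, and so $V^0\ne W^+$. Kummer classes become unramified in $V/V^0\cong W^+$. Therefore $\delta_v(W^+)=0$ and $\Delta(W^+)=-1$.
\end{proof}

\subsection{The proof of Theorem \ref{integral}}
Take a system as in Proposition \ref{residual}. By Lemma \ref{specialise}, applied to it as an extension of the empty system, it is enough to show that $\boldsymbol\lambda\in\Lambda$. Since $\Lambda$ is Cohen-Macaulay, we need only show that $\boldsymbol\lambda\in\Lambda_\fp$ for each $\fp$ of height one. By Lemma \ref{fibre}(iii) we may assume that $d:=\dim\Sel(V)\ge2$. Then $p\notin\fp$ and $V$ is irreducible.

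Take the extension given by Proposition \ref{obstruction} for $W=V$. Let $\cO$ be the localisation of $\Lambda'$ at $(\fp,s)$, a regular local ring with $\cO/(s)=\Lambda_\fp$. By neutrality the element $\theta$ in the proof of Lemma \ref{specialise} is not in $\fp$, so $\bD'\otimes\Bbbk\cong\bD\otimes\Bbbk$. By Lemma \ref{fibre}(i) the minimal model of $\bD'\otimes\cO$ is therefore given by a $d\times d$ matrix $u$. Since $\bD'$ is pointed, $\det u=0$.

Map $u$ to $\Bbbk[[s]]$, where it has no constant term, and let $u_c$ be the value of its linear part at a vector $c$. An element of $\ker u_c$ comes from $H^1(\bD'\otimes\Bbbk[\varepsilon])$, and so it lifts along $c$. By Proposition \ref{obstruction} and Lemma \ref{forms}(i) there is thus a linear map $\beta\mapsto c(\beta)$, defined on all alternating forms on $\Sel(V)$, such that $\ker u_{c(\beta)}$ lies in the radical of $\beta$. As $\det u_c=0$ for all $c$, it follows that $d$ is odd.

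Let $\ell_1,\dots,\ell_d$ be a basis of the dual of $\Sel(V)$, and consider the pencil
\[ \beta(X,Y)=\sum_{i=1}^{(d-1)/2}\bigl(X\,\ell_{2i-1}\wedge\ell_{2i}+Y\,\ell_{2i}\wedge\ell_{2i+1}\bigr).\]
Deleting the last or the first basis vector gives the Pfaffians $X^{(d-1)/2}$ and $Y^{(d-1)/2}$. So every non-zero member of the pencil has rank $d-1$. The minors of size $d-1$ of $u_{c(\beta(X,Y))}$ are therefore binary forms with no common zero in $\mathbb P^1(\Bbbk)$.

Suppose that a prime element $\pi$ of $\cO$ divided all the minors of $u$ of size $d-1$. The substitution $s=c(\beta(X,Y))$ defines a local homomorphism $\cO\to\Bbbk[[X,Y]]$. The image of $\pi$ would be a non-zero non-unit whose initial form divides each of these binary forms. This is impossible, since $\Bbbk$ is algebraically closed.

Thus $u$ has corank one at every prime of $\cO$ of height one. By Lemma \ref{fibre}, applied to the extended system, $\boldsymbol\lambda'$ is integral at all these primes. Since $\cO$ is normal, $\boldsymbol\lambda'\in\cO$. Lemma \ref{specialise} now gives $\boldsymbol\lambda\in\cO/(s)=\Lambda_\fp$. \qed

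\section{Congruences between derivatives}\label{cong}

\subsection{Comparison with the equivariant Tamagawa number}\label{comparison}

\begin{proposition}\label{compare}
There is a constant $\nu\in\CC_p^\times$, independent of $F$ and $R$, such that the $R$-component of $T\Omega(F/K)$ is represented by $\nu\lambda_R$. One can take
\begin{equation}\label{nu}
\nu=\cB(A_{/K})\cdot i_K^{-2}\,|\sha(A_K)|\prod_{v\mid\fN^+}c_v.
\end{equation}
\end{proposition}

\begin{proof}
The class $T\Omega(F/K)$ is defined by means of the first term of the exact triangle
\[ R\Gamma_c(\cO_{K,S},T_F)\to C(F,\emptyset)\to\bigoplus_{v\in S}X_v(F)[-1]\oplus\bigoplus_{v\mid\infty}T_F[0].\]
Unwinding the definition along this triangle, as in the proof of \cite[Proposition 4.2]{BMW}, shows that its $R$-component is represented by
\begin{equation}\label{unwind}
\lambda_R\cdot\frac{\cL_S}{\cR\cdot\Pi\cdot\prod_{v\in S}\vol X_v(F)}.
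\end{equation}
(The signs that occur there are scalars here, since all rational cohomology groups are free.) In this formula $\cL_S$ is defined like $\cL_\fc$, with the Euler factors in $S$ removed. The term $\Pi$ is the determinant of the period map with respect to $\ZZ_p[P]$-bases of $\bigoplus_{v\mid\infty}T_F$ and $\bigoplus_{v\mid p}\mathfrak t_v$, where $\mathfrak t_v$ is the Lie algebra of the N\'eron model over $\cO_F\otimes_{\cO_K}\cO_{K_v}$. For a finite cohomologically trivial module, $\vol$ is the determinant of a square presentation. For $v\mid p$ it is defined by $\vol X=\vol(X/\exp(p^m\mathfrak t_v))/\vol(\mathfrak t_v/p^m)$ with $m$ large. We compute these terms modulo $R^\times$.

\emph{Volumes.} Let $v$ be unramified in $F/K$. We claim that $\vol\hat A^0(F_v)$ is the inverse Euler factor at $s=1$. This is $1-a_vq_v^{-1}\sigma_v+q_v^{-1}\sigma_v^2$, $1-a_vq_v^{-1}\sigma_v$ or $1$, according as the reduction is good, multiplicative or additive.

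Let $\tilde A^0$ be the identity component of the reduction. If $v\nmid p$, then $\hat A^0(F_v)$ is the cokernel of $\Fr_v-1$ on $T_p(\tilde A^0)\otimes\ZZ_p[P]$, and the claim follows. Let $v\mid p$. The graded pieces of the formal group and of $\mathfrak t_v$ are isomorphic to $\cO_F/v\cong\kappa_v[P]$, so the formal group has volume $q_v^{-1}$. The $p$-part of $\tilde A^0(\cO_F/v)$ has volume $q_v$ in the additive case and $1$ in the multiplicative and supersingular cases. In the ordinary case it has volume $\sigma_v-\alpha_v$, where $\alpha_v$ is the unit root of $X^2-a_vX+q_v$. This proves the claim in every case. As $S$ is stable under $\tau$, the product of the Euler factors is unchanged by $\chi\mapsto\chi^{-1}$, so the choice between $\sigma_v$ and $\sigma_v^{-1}$ does not matter.

A place $v\mid\fN^-$ splits completely in $F$ and contributes the further scalar $c_v$. If $v\mid\fc$ then $R\otimes X_v(F)=0$, by (d) and faithfulness. Thus $\cL_S/\prod_v\vol X_v(F)=\cL_\fc/\prod_{v\mid\fN^-}c_v$.

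\emph{Periods.} By (c), $\ZZ_p\otimes\cO_F$ has a normal basis generator $Z$ over $\ZZ_p\otimes\cO_K$. As in \cite[Lemma 4.5]{BMW}, the matrix of the period map is the product of the matrix for $F=K$ and a diagonal matrix of inverse resolvents. So $\Pi$ is a constant independent of $F$ divided by
\[ \mathcal N=\prod_{\varsigma:K\to\CC_p}\ \sum_{g\in P}\hat\varsigma(gZ)\,g^{-1},\]
where $\hat\varsigma$ extends $\varsigma$ to $F$. Since $F/K$ is unramified above $p$, the element $\mathcal N$ is a unit in the group ring over the integers of $\overline{\QQ}_p$. Choose the $\hat\varsigma$ in pairs $\{\hat\varsigma,\hat\varsigma\tau\}$. An element of $G_{\QQ_p}$ permutes the pairs of resolvents, and multiplies the two members of each pair by mutually inverse elements of $P$, because $\tau$ inverts $P$. It thus fixes $\mathcal N$, and so $\mathcal N\in\ZZ_p[P]^\times$.

Substituting these results and Lemma \ref{heights} in \eqref{unwind} proves the first assertion. Taking $F=K$ and using \eqref{index} gives \eqref{nu}.
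\end{proof}

\begin{theorem}\label{abelian}
The class $T\Omega(F/K)$ is represented by $\nu\lambda$ for some $\lambda\in\ZZ_p[P]$. Suppose that $\nu\in\ZZ_p^\times$ for all $j$, and let $F'/K$ be the largest subextension of degree prime to $p$. Then $\cB(A_{/F})\in\ZZ_p$ for all $j$, and the assertions $\eTNC_p(F/K)$, $\BSD_p(A_{/F})$ and $\BSD_p(A_{/F'})$ are equivalent.
\end{theorem}

\begin{proof}
For the first claim, apply Theorem \ref{integral} and Proposition \ref{compare} to each local factor of $\ZZ_p[P]$, using the subextension for which that factor is faithful.

If $\nu$ is a unit then, by \S\ref{notation}, $\cB(A_{/F})$ is a unit multiple of $\prod_\chi\chi(\lambda)$. Similarly $\cB(A_{/F'})$ is a unit multiple of the product over the characters of order prime to $p$. Every factor is integral, and each local factor of $\ZZ_p[P]$ has a character of order prime to $p$. So either product is a unit exactly when $\lambda$ is.
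\end{proof}

\subsection{The generalised dihedral group}

\begin{lemma}\label{dihedral}
Suppose that $p$ or $|P|$ is odd. Then $\eTNC_p(F/k)$ holds if and only if $\eTNC_p(F/K)$ holds and $\BSD_p(A^\psi_{/k})$ holds for every linear character $\psi$ of $G$.
\end{lemma}

\begin{proof}
The conditions are necessary by \S\ref{notation}. Assume them, and let $(\xi_\psi)$ represent $T\Omega(F/k)$. Then $\xi_\psi\in\ZZ_p^\times$ for linear $\psi$, and $x:=\sum_\chi\xi_{\Ind\chi}e_\chi$ is a unit of $\ZZ_p[P]$ that commutes with $\tau$.

Let $p$ be odd. If $\chi^2=1$, write $\chi^\pm$ for the extension of $\chi$ to $G$ with $\chi^\pm(\tau)=\pm1$. These characters $\chi$ belong to distinct $\tau$-stable local factors of $\ZZ_p[P]$. So there is a unit $y$ of $\ZZ_p[P]$ that commutes with $\tau$ and satisfies $\chi(y)=\xi_{\chi^-}$ for each of them. The unit
\[ xy^{-1}\,\frac{1+\tau}2+y\,\frac{1-\tau}2\]
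of $\ZZ_p[G]$ then has reduced norm $(\xi_\psi)$.

Let $p=2$ and $|P|$ be odd. The characters of degree two have defect zero, so $\ZZ_2[G]$ is the product of $\ZZ_2[G/P]$ and a maximal order. The component of $(\xi_\psi)$ in the maximal order is that of $x$. It is a central unit, and hence the reduced norm of a unit. For the other component it suffices to note that $\ZZ_2[G/P]^\times=\ZZ_2^\times\times\ZZ_2^\times$.
\end{proof}

\section{Special cases}\label{special}

It remains to compute $\nu$. Suppose that $k=\QQ$ and let $\omega_A$ be a N\'eron differential. By Remark \ref{manin} one has $8\pi^2(f,f)=\deg\varphi_0\int_{A(\CC)}|\omega_A\wedge\bar\omega_A|$. The period in the Birch and Swinnerton-Dyer formula for $A_{/K}$ is this integral divided by $|d_K|^{1/2}$ (see \cite[V.2]{GZ}). So \eqref{GZ} for the trivial character, together with \eqref{nu}, gives
\begin{equation}\label{nuQ}
\nu=\frac{\deg\varphi_0}{\deg\varphi\cdot\prod_{v\mid\fN^-}c_v}.
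\end{equation}

\subsection{The proof of Theorem \ref{main}}
By Remark \ref{hyprem} the hypotheses (a)--(e) hold for every prime $p$. All the assertions are invariant under isogeny, so for each $p$ we may normalise $A$ as in Remark \ref{manin}. Then $\nu=1$ by \eqref{nuQ}. Theorem \ref{abelian} gives (ii), and Lemma \ref{dihedral} gives (iii).

Theorem \ref{abelian} also shows that $j(\cB(A_{/F}))\in\ZZ_p$ for all $p$ and $j$. So $\cB(A_{/F})$ is an algebraic integer and generates a field in which every prime splits completely. This proves (i).

If $|P|$ is odd, the linear characters of $G$ are the trivial character and the quadratic character of $K$. Given $\BSD_p(A_{/K})$, which follows from $\eTNC_p(F/K)$, the conditions attached to these two characters in Lemma \ref{dihedral} are equivalent. Letting $p$ vary proves (iv). Corollary \ref{pclass} is the case $F'=K$ of (ii) and (iii). \qed

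\subsection{The proof of Theorem \ref{general}}
By Theorem \ref{abelian} and Lemma \ref{dihedral}, claim (i) follows if \eqref{nuQ} is a $p$-adic unit for some choice of $\varphi$. This is clear if $\fN^-=1$.

Otherwise $A[p]$ is irreducible, so any two curves in the isogeny class are linked by an isogeny of degree prime to $p$. For a divisor $D$ of $\fN^-$ with an even number of prime factors, let $m_D$ be the degree of the optimal parametrisation by the Shimura curve of discriminant $D$ and level $\fN/D$. For $D=\fN^-$, let $\pi$ be the optimal quotient map from the Jacobian, followed by an isogeny to $A$ of degree prime to $p$. Choose a good prime $\ell$ with $p\nmid a_\ell-\ell-1$, and set $\varphi(x)=\pi((T_\ell-\ell-1)x)$. Then $\deg\varphi_0/\deg\varphi$ has the same $p$-adic valuation as $m_1/m_{\fN^-}$.

Let $v$ and $v'$ be distinct primes dividing $D$. Since they are inert, $c_v$ and $c_{v'}$ are the orders of the geometric component groups. Ribet and Takahashi \cite[Theorem 1]{RT} show that $m_{D/vv'}/m_D=c_vc_{v'}/e^2$ for a divisor $e$ of $c_vc_{v'}$, the component groups being taken for suitable curves in the isogeny class. So this ratio has the same $p$-part as $c_vc_{v'}$ if $p\nmid c_vc_{v'}$. The same is true if $\fN$ is square-free and prime to $p$, by B\"ockle, Khare and Manning \cite[Corollary 7.7]{BKM}. Induction on $D$ shows that \eqref{nuQ} is a unit, and this proves (i).

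In (ii) the conditions are necessary by \S\ref{notation}. Conversely, the assumption on $i_K$ and $\BSD_p(A_{/K})$ show that \eqref{nu} is a unit. Theorem \ref{abelian} with $F'=K$ gives $\eTNC_p(F/K)$, and Lemma \ref{dihedral} gives $\eTNC_p(F/k)$. Finally, \eqref{index} lies in $\ZZ_p$ by Theorem \ref{integral}, so the assumption on $i_K$ holds whenever $i_K$ is a $p$-adic unit. \qed

\begin{thebibliography}{99}

\bibitem{BKM} G. B\"ockle, C. Khare and J. Manning, \emph{Wiles defect of Hecke algebras via local-global arguments}, arXiv:2108.09729.

\bibitem{BF} D. Burns and M. Flach, \emph{Tamagawa numbers for motives with (non-commutative) coefficients}, Doc. Math. \textbf{6} (2001), 501--570.

\bibitem{BMC} D. Burns and D. Macias Castillo, \emph{On refined conjectures of Birch and Swinnerton-Dyer type for Hasse-Weil-Artin $L$-series}, arXiv:1909.03959.

\bibitem{BMW} D. Burns, D. Macias Castillo and C. Wuthrich, \emph{On Mordell-Weil groups and congruences between derivatives of twisted Hasse-Weil $L$-functions}, J. Reine Angew. Math. \textbf{734} (2018), 187--228.

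\bibitem{BCS} A. Burungale, F. Castella and C. Skinner, \emph{Base change and Iwasawa main conjectures for ${\rm GL}_2$}, Int. Math. Res. Not. (2025).

\bibitem{BuF} A. Burungale and M. Flach, \emph{The conjecture of Birch and Swinnerton-Dyer for certain elliptic curves with complex multiplication}, Camb. J. Math. \textbf{12} (2024).

\bibitem{BT} A. Burungale and Y. Tian, \emph{Notes on the $p$-converse to the Gross--Zagier and Kolyvagin theorem for odd $p$, as announced by OpenAI}, arXiv:2612.09147.

\bibitem{CST} L. Cai, J. Shu and Y. Tian, \emph{Explicit Gross-Zagier and Waldspurger formulae}, Algebra Number Theory \textbf{8} (2014), 2523--2572.

\bibitem{CS} F. Castella and T. Sano, \emph{On the equivariant Heegner point main conjecture and refined conjectures of Birch-Swinnerton-Dyer type}, arXiv:2611.34704.

\bibitem{Ces} K. \v Cesnavi\v cius, \emph{The Manin constant in the semistable case}, Compos. Math. \textbf{154} (2018), 1889--1920.

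\bibitem{CLN} Z. Chi, S. Liu and P. Nie, \emph{On the Manin constant}, arXiv:2610.25672.

\bibitem{CV} C. Cornut and V. Vatsal, \emph{Nontriviality of Rankin-Selberg $L$-functions and CM points}, in: $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser. \textbf{320} (2007), 121--186.

\bibitem{GZ} B. Gross and D. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem{HR} \emph{Higher-rank Euler system arguments without big-image hypotheses}, preprint, arXiv:2612.43967.

\bibitem{Kings} G. Kings, \emph{The equivariant Tamagawa number conjecture and the Birch-Swinnerton-Dyer conjecture}, in: Arithmetic of $L$-functions, IAS/Park City Math. Ser. \textbf{18} (2011), 315--349.

\bibitem{Kob} S. Kobayashi, \emph{The $p$-adic Gross-Zagier formula for elliptic curves at supersingular primes}, Invent. Math. \textbf{191} (2013), 527--629.

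\bibitem{Nek} J. Nekov\'a\v r, \emph{The Euler system method for CM points on Shimura curves}, in: $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser. \textbf{320} (2007), 471--547.

\bibitem{OAbsd} OpenAI, \emph{Exact Birch--Swinnerton-Dyer formula from low Selmer corank}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{RT} K. Ribet and S. Takahashi, \emph{Parametrizations of elliptic curves by Shimura curves and by classical modular curves}, Proc. Natl. Acad. Sci. USA \textbf{94} (1997), 11110--11114.

\bibitem{Serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{Sw} N. Sweeting, \emph{Kolyvagin's conjecture, bipartite Euler systems, and higher congruences of modular forms}, preprint.

\end{thebibliography}

\end{document}
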